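\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Log-free Einstein ACH metrics]
{Log-free Einstein ACH metrics and CR GJMS operators in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Ric{\operatorname{Ric}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tf{\operatorname{tf}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ad{\operatorname{ad}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\renewcommand\d{\delta}
\renewcommand\r{\rho}
\renewcommand\th{\theta}
\newcommand\U{\Upsilon}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\calC{\mathcal{C}}
\newcommand\calP{\mathcal{P}}
\newcommand\calV{\mathcal{V}}
\newcommand\bZ{\boldsymbol{Z}}
\newcommand\br{\boldsymbol{r}}
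\newcommand\gK{g^{\mathrm K}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame showed that every strictly pseudoconvex CR three-manifold is the infinity of a family of ACH metrics that are smooth up to the boundary and Einstein to infinite order. We prove this in every dimension and parametrize all such metrics. The key fact is that Fefferman's obstruction density is always a double divergence. A CR invariant universal choice of the metric is possible only in dimension three, where the invariant choices are exactly Marugame's. Nevertheless, we show that CR invariant powers of the sublaplacian exist for all orders and weights in every dimension, which settles the cases not covered by Gover--Graham. For real analytic data the formal metrics converge.
\end{abstract}
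\maketitle

\section{Introduction}

On conformal manifolds of even dimension $d\ge4$, the power $\Delta^k$ of the Laplacian has a conformally invariant modification exactly when $k\le d/2$ \cite{GJMS,GH}. This bound reflects the logarithmic term in the expansion of the Poincar\'e--Einstein metric. On a strictly pseudoconvex CR manifold $M$ of dimension $2n+1$, the corresponding problem asks for CR invariant operators
\begin{equation}\label{Pww}
P_{w,w'}\colon\calE(w,w')\longrightarrow\calE(w-k,w'-k),\qquad k=w+w'+n+1\in\mathbb N_+,
\end{equation}
with principal part $\Delta_b^k$, the CR GJMS operators. Here $w-w'\in\mathbb Z$, $\mathbb N=\{0,1,\dots\}$, and CR structures are always integrable. Gover--Graham \cite{GG} constructed $P_{w,w'}$ when $k\le n+1$, when $(w,w')\notin\mathbb N\times\mathbb N$, and when $n=1$. Gover--Hirachi \cite[Appendix]{HMM} added the weight $(1,1)$. For $n\ge2$, the weights in $\mathbb N\times\mathbb N$ other than $(0,0)$ and $(1,1)$ have, as far as we know, remained open.

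The CR counterparts of Poincar\'e metrics are the ACH (asymptotically complex hyperbolic) metrics on $M\times[0,\infty)_\r$; see \S2.2. For us they are by definition smooth up to the boundary, so their expansions contain no logarithms. We set
\[
E:=\Ric+\frac{n+2}{2}g.
\]
Fefferman's approximate solution of the complex Monge--Amp\`ere equation \cite{F} gives a K\"ahler ACH metric $\gK$ with $E=O(\r^{2n+4})$. Further improvement within K\"ahler metrics is obstructed by a density $\calO\in\calE(-n-2,-n-2)$, which produces the logarithmic terms of the Cheng--Yau metric \cite{LM}. Matsumoto \cite[Theorem 0.3]{Mat2} found that, without the K\"ahler condition, the full Taylor series of $E$ can be made to vanish at any \emph{one} given point of $M$. In dimension three, Marugame obtained a solution along the whole boundary by normalizing the anti self-dual Weyl curvature $W^-$:

\begin{thm}[{\cite[Theorem 1.2]{Mar1}}]\label{marugame}
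Let $n=1$ and $\lambda\in\mathbb R$. There is an ACH metric $g^\lambda$ with infinity $M$ such that $E=O(\r^\infty)$, $W^-=O(\r^6)$, and $(\r^{-6}W^-_{\infty0\infty0})|_M$ is $\lambda$ times the obstruction density. It is unique modulo $O(\r^\infty)$ and $\Theta$-diffeomorphisms, and $g^0$ is self-dual to infinite order.
\end{thm}

These metrics give new constructions of the operators \eqref{Pww} for $n=1$ \cite{Mar1,Mar2}.

In this paper we remove the restriction on the dimension, both for the metrics and for the operators. Self-duality is no longer available, so we compare a solution directly with $\gK$. Fix a contact form $\th$ and put the metrics in normal form. If $E=O(\r^{2n+4})$, then $g-\gK=O(\r^{2n+2})$ (see \S3.2), and we define
\begin{equation}\label{data}
\begin{aligned}
\mu_{\a\b}&:=\text{the coefficient of $\r^{2n+2}$ in }g_{\a\b}-\gK_{\a\b},\\
\kappa&:=\text{the coefficient of $\r^{2n+4}$ in }g_{00}-\gK_{00}.
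\end{aligned}
\end{equation}
A tensor or operator is called \emph{natural} if it is given by a universal polynomial expression in the Tanaka--Webster connection $\nabla$, its curvature and its torsion $A$. We normalize $\calO$ by \eqref{def-O}. Our main theorem is the following.

\begin{thm}\label{main-thm}
Let $M$ be a strictly pseudoconvex CR manifold of any dimension $2n+1\ge3$, and let $\th$ be a contact form.

{\rm(i)} Consider the ACH metrics with infinity $M$ and $E=O(\r^\infty)$, modulo $O(\r^\infty)$ and $\Theta$-diffeomorphisms. By \eqref{data}, they correspond bijectively to the pairs $(\mu,\kappa)$ in which $\kappa$ is an arbitrary real function and $\mu_{\a\b}$ is a symmetric tensor satisfying
\begin{equation}\label{constraint}
(\nabla^\a\nabla^\b-iA^{\a\b})\mu_{\a\b}=\frac{(n+2)(n+3)}{4}\,\calO.
\end{equation}

{\rm(ii)} Equation \eqref{constraint} has a natural solution $\mu^\th$. The pairs $(\mu^\th,\lambda\calO)$, $\lambda\in\mathbb R$, therefore define ACH metrics $g^{\th,\lambda}$ which satisfy $E=O(\r^\infty)$ along all of $M$, and their Taylor coefficients are natural.
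\end{thm}

We assume neither compactness nor embeddability. The idea that the free coefficient of order $2n+2$ can absorb the obstruction of order $2n+4$ is Matsumoto's; he solved the resulting equation as a formal power series at a point. The difficulty is to solve it on $M$. For a closed hypersurface in $\mathbb C^{n+1}$, for example, the operator in \eqref{constraint} has infinite dimensional cokernel. When $n=1$, a multiple of the Cartan tensor is a solution. For general $n$ we obtain one by taking a residue along $M$ in the computation behind the Futaki invariant \cite{Fu,FM}.

The metric $g^{\th,\lambda}$ depends on $\th$, and for $n\ge2$ this is unavoidable. By a \emph{CR invariant construction} we mean a rule assigning to every $(M,\th)$ of a given dimension a normal form ACH metric with natural Taylor coefficients, such that different contact forms give the same metric modulo $O(\r^\infty)$ and $\Theta$-diffeomorphisms.

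\begin{thm}\label{invariance}
{\rm(i)} For $n=1$, the CR invariant constructions with $E=O(\r^\infty)$ are exactly the metrics $g^\lambda$ of Theorem \ref{marugame}.

{\rm(ii)} For $n\ge2$, no CR invariant construction satisfies $E=O(\r^{2n+5})$.
\end{thm}

Thus the route from invariant Einstein metrics to the operators \eqref{Pww} is closed in higher dimensions. The operators exist all the same.

\begin{thm}\label{GJMS}
For every $n\ge1$ and every $(w,w')$ with $k=w+w'+n+1\in\mathbb N_+$, there is a natural CR invariant differential operator \eqref{Pww} with principal part $\Delta_b^k$.
\end{thm}

For $w=w'$ and $n\ge2$, the new cases are $k=n+5,n+7,\dots$. We show that the critical operator $P_{0,0}$ can be coupled invariantly to any hermitian CR vector bundle. We then apply the curved translation principle of Eastwood--Rice \cite{ER}, using the tractor calculus of \cite{GG}.

For real analytic CR three-manifolds, Biquard \cite{B} constructed a self-dual Einstein ACH metric by twistor methods, and Marugame \cite{Mar1} proved that every $g^\lambda$ converges. Marugame's argument extends to our solutions.

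\begin{thm}\label{convergence}
If $M$, $\th$, $\mu$ and $\kappa$ are real analytic, the formal solution in Theorem \ref{main-thm} converges near $M$ to an Einstein ACH metric which is real analytic up to the boundary. In particular, $g^{\th,\lambda}$ converges whenever $M$ and $\th$ are real analytic.
\end{thm}

Section 2 fixes notation and constructs $\gK$ for an abstract CR manifold. In \S3 we identify the obstruction to the Einstein equation at order $2n+4$. Theorems \ref{main-thm} and \ref{invariance} are proved in \S4, Theorem \ref{GJMS} in \S5, and Theorem \ref{convergence} in \S6. Section 5 depends only on \S2.

\section{CR structure and ACH metric}

\subsection{Pseudo-hermitian geometry}
We follow the conventions of \cite{GG,Mar1}. Let $T$ be the Reeb vector field of $\th$ and $\{Z_\a\}$ a local frame of $T^{1,0}M$. The coframe dual to $\{T,Z_\a,Z_{\ol\a}\}$ satisfies
\[
d\th=ih_{\a\ol\b}\th^\a\wedge\th^{\ol\b},\qquad
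d\th^\a=\th^\b\wedge\omega_\b{}^\a+A^\a{}_{\ol\b}\,\th\wedge\th^{\ol\b}.
\]
Greek indices are raised and lowered with $h_{\a\ol\b}$, and integrals over $M$ are taken against $\th\wedge(d\th)^n$. The bundles $\calE(w,w')$ are formed from a local $(n+2)$-nd root $\calE(-1,0)$ of the canonical bundle. A section of $\calE(w,w)$ is represented by a function which is multiplied by $e^{w\U}$ when $\th$ is replaced by $\wh\th=e^\U\th$. Under this change,
\begin{equation}\label{A-change}
\wh A_{\a\b}=A_{\a\b}+i\U_{\a\b}-i\U_\a\U_\b.
\end{equation}

For a complex function $f$ and a symmetric tensor $\mu_{\a\b}$, put
\[
(\ol Df)_{\ol\a\ol\b}=(\nabla_{\ol\a}\nabla_{\ol\b}-iA_{\ol\a\ol\b})f,\qquad
D^*\mu=(\nabla^\a\nabla^\b-iA^{\a\b})\mu_{\a\b}.
\]
If $f$ has compact support, then $\int_M fD^*\mu=\int_M\mu_{\a\b}(\ol Df)^{\a\b}$. The operator $D^*\colon\calE_{(\a\b)}(-n,-n)\to\calE(-n-2,-n-2)$ is CR invariant \cite[Theorem 0.2]{Mat2}. By the structure equations, the contact vector field $X_f=fT+if^\a Z_\a-if^{\ol\a}Z_{\ol\a}$ satisfies
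\begin{equation}\label{contact}
[Z_{\ol\b},X_f]\equiv i(\ol Df)_{\ol\b}{}^\a Z_\a\mod T^{0,1}M.
\end{equation}

\subsection{ACH metrics}
We refer to \cite{EMM,Mat2,Mar1} for details. The $\Theta$-tangent bundle of $\ol X=M\times[0,\infty)_\r$ has the local frame
\[
\bZ_\infty=\r\pa_\r,\quad \bZ_0=\r^2T,\quad \bZ_\a=\r Z_\a,\quad \bZ_{\ol\a}=\r Z_{\ol\a}.
\]
Components of tensors on $\ol X$, and the symbol $O(\r^m)$, refer to this frame. A \emph{$\Theta$-diffeomorphism} is a diffeomorphism between neighborhoods of $M$ which fixes $M$ pointwise and preserves the line spanned by $\th$ in $T^*\ol X|_M$. An \emph{ACH metric with infinity $M$} is a smooth metric on the $\Theta$-tangent bundle which some $\Theta$-diffeomorphism pulls back to $g_\th+O(\r)$, where
\[
g_\th=4\frac{d\r^2}{\r^2}+\frac{\th^2}{\r^4}+\frac{2h_{\a\ol\b}\th^\a\th^{\ol\b}}{\r^2}.
\]
It is in \emph{normal form} for $\th$ if $g=g_\th+O(\r)$ and $(g-g_\th)_{\infty J}=0$ for all $J$. For each $\th$, a unique germ of $\Theta$-diffeomorphism puts a given ACH metric in normal form. The defining functions and frames obtained in this way from $\th$ and $\wh\th$ satisfy
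\begin{equation}\label{frames}
\wh\r/\r=e^{\U/2},\quad \wh\bZ_\infty=\bZ_\infty,\quad \wh\bZ_0=\bZ_0,\quad \wh\bZ_\a=e^{\U/2}\bZ_\a\qquad\text{on }M.
\end{equation}
The first three relations are in \cite[\S2.2]{Mar1}. In the last one, the two sides agree modulo $\bZ_0$ and are both orthogonal to $\bZ_0$.

We work with Taylor series along $M$ throughout; Borel's lemma turns them into smooth objects.

\begin{lem}\label{normal-form}
Suppose $g=g_\th+O(\r)$ and $(g-g_\th)_{\infty J}=O(\r^m)$ with $m\ge1$. Then the normal form of $g$ is $g+O(\r^m)$. Its Taylor coefficients are natural if those of $g$ are.
\end{lem}
\begin{proof}
Let $Y=\r^m(a\bZ_\infty+b\bZ_0+c^\a\bZ_\a+c^{\ol\a}\bZ_{\ol\a})$ be real, with coefficients on $M$. The Lie derivative $\mathcal L_Y$ raises the order of a tensor by $m$. Modulo $O(\r^{m+1})$, the $\infty\infty$, $\infty0$ and $\infty\a$ components of $\mathcal L_Yg$ are $8ma\r^m$, $(m+2)b\r^m$ and $(m+1)c_\a\r^m$. So the time one flow of a unique such $Y$ improves $m$ to $m+1$ in the hypothesis. Iterating gives the Taylor series of the normal form.
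\end{proof}

\subsection{The approximate K\"ahler--Einstein metric}
We use formal power series in $x=\r^2$ with smooth coefficients on $M$. For a complex vector field $Y$ on $M$, set $\wt Y=\exp(ix\ad T)Y$. The map $Y\mapsto\wt Y$ preserves brackets, and $\wt Y$ commutes with $\ol\xi:=\pa_x-iT$. Hence $\ol\xi$ and the $\wt Z_{\ol\a}$ span the $(0,1)$-bundle of a formally integrable complex structure $J$ extending the CR structure. We call the resulting formal complex manifold the \emph{collar}. Since $\ad T$ preserves $\ker\th$,
\begin{equation}\label{dx}
\pa x=\tfrac12(dx-i\th),\qquad -2i\pa\ol\pa\log x=d(\th/x).
\end{equation}

The formal Frobenius theorem provides holomorphic coordinates $z^a$, $1\le a\le n+1$, as power series at each point of $M$. This suffices for all local computations below. The formal holomorphic functions at a point are the series $\exp(ixT)f$ with $f$ a formal CR function. Consequently, the formal solution $\Phi$ of $\Phi_*\pa_{\wh x}=J\Phi_*\wh T$, $\Phi|_M=\mathrm{id}$, maps the collar of $\wh\th$ biholomorphically onto that of $\th$. We identify the two collars by $\Phi$. Then $\wh x=e^\U x+O(x^2)$, and $\Phi$ is a $\Theta$-diffeomorphism in the variable $\r$.

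For a volume form $\Omega$, let $\pa\ol\pa\log\Omega$ mean $\pa\ol\pa$ of the logarithm of its coefficient in holomorphic coordinates. For a real series $\chi$, put
\[
\Omega_0=\th\wedge dx\wedge(d\th)^n,\qquad \Omega=x^{-n-2}e^\chi\Omega_0,\qquad
\omega=\frac{2i}{n+2}\pa\ol\pa\log\Omega.
\]
By \eqref{dx}, $\omega-d(\th/x)$ is smooth in $x$. So $\omega=ig_{a\ol b}dz^a\wedge dz^{\ol b}$ is the K\"ahler form of a metric $g_\th+O(\r)$, and
\begin{equation}\label{inverse}
\begin{gathered}
g^{a\ol b}=O(x),\qquad g^{a\ol b}x_a=O(x^2),\\
g^{a\ol b}x_ax_{\ol b}=\tfrac12x^2+O(x^3),\qquad g^{a\ol b}x_{a\ol b}=-\tfrac n2x+O(x^2).
\end{gathered}
\end{equation}
Define $F$ by $\omega^{n+1}=(n+1)e^F\Omega$. Then $F|_M=-\chi|_M$, $E_{ab}=0$ and $E_{a\ol b}=-F_{a\ol b}$. By \eqref{inverse}, adding $fx^j$ to $\chi$ changes $F$ by
\[
\frac{(j+1)(j-n-2)}{n+2}fx^j+O(x^{j+1}).
\]
As in \cite{F}, there is thus a unique polynomial $\chi$ in $x$ of degree at most $n+1$ such that
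\begin{equation}\label{def-O}
F=\calO x^{n+2}+O(x^{n+3})
\end{equation}
for some function $\calO$ on $M$. We fix this $\chi$. The same recursion shows that
\begin{equation}\label{Omega-change}
\wh\Omega=(1+O(x^{n+2}))\,\Omega,\qquad \wh F=F+O(x^{n+3}).
\end{equation}
Hence $\calO\in\calE(-n-2,-n-2)$ is CR invariant, and the K\"ahler metric is independent of $\th$ modulo $O(\r^{2n+4})$.

Let $\gK$ be the normal form of this K\"ahler metric. It satisfies $E=O(\r^{2n+4})$. Evaluating $-F_{a\ol b}$ on the complex line spanned by $\bZ_\infty$ and $\bZ_0$ gives, modulo $O(\r^{2n+5})$,
\begin{equation}\label{E-Kahler}
\tfrac14E_{\infty\infty}\equiv E_{00}\equiv-\tfrac12(n+1)(n+2)\calO\r^{2n+4},\qquad E_{\infty0}\equiv0.
\end{equation}
The construction uses only $\th$, $T$, $T^{0,1}M$, brackets, and inversion of series whose leading coefficient is constant in a unitary frame. Writing the brackets in terms of $\nabla$, we see that the Taylor coefficients of $J$, $\chi$ and $\gK$ are natural.

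\subsection{The Heisenberg group}
Let $M_0=\{r=0\}\subset\mathbb C^n_z\times\mathbb C_\tau$, where $r=\tau+\ol\tau-|z|^2$, and take $\th=\frac i2(\pa-\ol\pa)r$. The collar is the side $r\ge0$, with $x=r/2$, and $\gK=g_\th$. Set
\[
Z_\a=\pa_{z_\a}+\ol z_\a\pa_\tau,\qquad S=\pa_{\ol\tau}-\pa_\tau=-iT,\qquad N=\sum_\a Z_{\ol\a}Z_\a.
\]
Then $[Z_\a,Z_{\ol\b}]=\d_{\a\b}S$, so $NZ_\a=Z_\a(N-S)$ and
\begin{equation}\label{DD}
\sum_{\a,\b}Z_{\ol\a}Z_{\ol\b}Z_\a Z_\b=N(N-S).
\end{equation}
Introduce the coordinates $\zeta=\zeta_0(1,z,\tau)\in\mathbb C^{n+2}$, the hermitian form $\br=|\zeta_0|^2r$, and
\[
\wt\Delta=\sum_\a\pa_{\zeta_\a}\pa_{\ol\zeta_\a}-\pa_{\zeta_0}\pa_{\ol\zeta_{n+1}}-\pa_{\zeta_{n+1}}\pa_{\ol\zeta_0}.
\]
A density $f\in\calE(w,w')$ is the restriction to $\{\br=0\}$ of a homogeneous function $\wt f=\zeta_0^w\ol\zeta{}_0^{w'}u(z,\tau)$. With $k=w+w'+n+1$, we have at $\zeta_0=1$
\begin{equation}\label{flat-Delta}
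\wt\Delta\wt f=\bigl(N-wS+r\pa_\tau(\pa_\tau+S)-(k-1)\pa_\tau\bigr)u.
\end{equation}

\begin{lem}[cf.\ \cite{G1}]\label{flat}
Let $k\in\mathbb N_+$. Every $f\in\calE(w,w')$ has a homogeneous extension with $\wt\Delta\wt f=O(\br^{k-1})$. For any such extension,
\[
(\br^{1-k}\wt\Delta\wt f)|_{M_0}=\frac{\calP_{w,w'}f}{((k-1)!)^2},\qquad
\calP_{w,w'}:=\prod_{j=0}^{k-1}\bigl(N+(j-w)S\bigr).
\]
\end{lem}
\begin{proof}
Since $\pa_\tau r=1$, we can write $u=\sum r^jv_j$ formally, with $\pa_\tau v_j=0$. The operators $N$ and $S$ commute with $r$ and $\pa_\tau$. Hence the coefficient of $r^j$ in \eqref{flat-Delta} is $(N+(j-w)S)v_j-(j+1)(k-1-j)v_{j+1}$. Its vanishing for $j\le k-2$ determines $v_1,\dots,v_{k-1}$, and $j=k-1$ gives the formula.
\end{proof}

\section{The Einstein equation}

\subsection{Variation and Bianchi identities}
Let $g$ be in normal form. The Taylor coefficients of $E$ are natural differential polynomials in those of $g$. A \emph{perturbation of order $m$} is a symmetric tensor $\psi=O(\r^m)$ with $\psi_{\infty J}=0$. We use the following formulas of Matsumoto, in which $\tf$ denotes the trace-free part; for $n=1$ they are reproduced in \cite{Mar1}.

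\begin{lem}[{\cite[Lemmas 6.5 and 6.6]{Mat1}, \cite{Mat2}}]\label{variation}
Let $m\ge1$, and let $\equiv$ denote equality modulo $O(\r^{m+1})$. A perturbation of order $m$ changes $E$ by
\begin{align*}
\d E_{\infty\infty}&\equiv-\tfrac12m(m-4)\psi_{00}-m(m-2)\psi_\a{}^\a,\\
\d E_{\infty0}&\equiv0,\qquad \d E_{\infty\a}\equiv-\tfrac i2(m+1)\psi_{0\a},\\
\d E_{00}&\equiv-\tfrac18\bigl(m^2-(2n+4)m-4n\bigr)\psi_{00}+\tfrac12(m-2)\psi_\a{}^\a,\\
\d E_{0\a}&\equiv-\tfrac18(m+1)(m-2n-3)\psi_{0\a},\\
\d E_\a{}^\a&\equiv\tfrac n8(m-4)\psi_{00}-\tfrac18\bigl(m^2-(4n+2)m-8\bigr)\psi_\a{}^\a,\\
\tf\d E_{\a\ol\b}&\equiv-\tfrac18\bigl(m^2-(2n+2)m-8\bigr)\tf\psi_{\a\ol\b},\\
\d E_{\a\b}&\equiv-\tfrac18m(m-2n-2)\psi_{\a\b}.
\end{align*}
If $E=O(\r^m)$, the contracted Bianchi identity gives
\begin{gather}
(m-4n-4)E_{\infty\infty}-4(m-4)E_{00}-8(m-2)E_\a{}^\a\equiv0,\label{B1}\\
(m-2n-4)E_{\infty0}\equiv0,\qquad (m-2n-3)E_{\infty\a}-4iE_{0\a}\equiv0.\label{B2}
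\end{gather}
\end{lem}

When $E=O(\r^{2n+4})$, we define a complex function on $M$ by
\[
\calC(g):=\Bigl(\r^{-2n-4}\bigl(\tfrac14E_{\infty\infty}+(n+2)E_{00}+iE_{\infty0}\bigr)\Bigr)\Big|_M.
\]

\begin{lem}\label{step}
Consider perturbations of order $m$ modulo $O(\r^{m+1})$.

{\rm(a)} The map $\psi\mapsto\d E$ is injective for $m\ne2n+2,2n+4$. For $m=2n+2$, its kernel consists of the $\psi$ whose only nonzero components are $\psi_{\a\b}$ and $\psi_{\ol\a\ol\b}$.

{\rm(b)} Let $E=O(\r^m)$, where $m=2n+3$ or $m\ge2n+5$. Then a unique $\psi$ achieves $E=O(\r^{m+1})$.

{\rm(c)} Let $E=O(\r^m)$, where $m=2n+4$. Then $\psi$ does not change $\calC(g)$, and $E=O(\r^{m+1})$ can be achieved if and only if $\calC(g)=0$. In that case $\psi_{00}$ is arbitrary and determines $\psi$.
\end{lem}
\begin{proof}
The polynomial $m^2-(2n+2)m-8$ has no integer root, because $(n+1)^2+8$ is not a square for $n\ge1$. The map $(\psi_{00},\psi_\a{}^\a)\mapsto(\d E_{\infty\infty},\d E_{00})$ has determinant
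\[
-\tfrac18m(m-2)(m+2)(m-2n-4).
\]
For $m=2$ we have $\d E_{\infty\infty}\equiv2\psi_{00}$ and $\d E_\a{}^\a\equiv-\frac n4\psi_{00}+(n+1)\psi_\a{}^\a$. Together with the formulas for $\d E_{\infty\a}$ and $\d E_{\a\b}$, this proves (a).

In (b), a unique $\psi$ removes the leading terms of $E_{\infty\infty}$, $E_{00}$, $E_{\infty\a}$, $\tf E_{\a\ol\b}$ and $E_{\a\b}$. Those of $E_\a{}^\a$, $E_{\infty0}$ and $E_{0\a}$ then vanish by \eqref{B1} and \eqref{B2}.

In (c), we have $\d E_{00}\equiv\frac n2\psi_{00}+(n+1)\psi_\a{}^\a$ and $\d E_{\infty\infty}\equiv-4(n+2)\d E_{00}$. So $\calC(g)$ is unchanged, and its vanishing is necessary. Given $\psi_{00}$, a unique choice of the other components removes the leading terms of $E_{00}$, $E_{\infty\a}$, $\tf E_{\a\ol\b}$ and $E_{\a\b}$. If $\calC(g)=0$, those of $E_{\infty\infty}$ and $E_{\infty0}$ vanish as well. The Bianchi identities take care of $E_\a{}^\a$ and $E_{0\a}$.
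\end{proof}

\subsection{The obstruction at order $2n+4$}
Let $g$ be in normal form with $E=O(\r^{2n+4})$. By Lemma \ref{step}(a), $g-\gK=O(\r^{2n+2})$, and its leading coefficient consists of the tensor $\mu=\mu(g)$ of \eqref{data} and its conjugate. Every symmetric $\mu$ occurs. Indeed, perturbing $\gK$ by $\psi_{\a\b}=\r^{2n+2}\mu_{\a\b}$ gives $E=O(\r^{2n+3})$, and Lemma \ref{step}(b) restores $E=O(\r^{2n+4})$.

\begin{lem}\label{covariance}
The densities $\mu(g)\in\calE_{(\a\b)}(-n,-n)$ and $\calC(g)\in\calE(-n-2,-n-2)$ are independent of the contact form used to normalize $g$.
\end{lem}
\begin{proof}
For $\calC(g)$ this follows from \eqref{frames}. Let $\Phi$ put $\gK$ in normal form for $\wh\th$. By \eqref{Omega-change} and Lemma \ref{normal-form}, $\Phi^*\gK=\wh g^{\,\mathrm K}+O(\r^{2n+4})$. By \eqref{frames}, the coefficient of $\r^{2n+2}$ in $\Phi^*(g-\gK)$ consists of $e^{-n\U}\mu_{\a\b}$ and its conjugate. Lemma \ref{normal-form} with $m=2n+3$ shows that this coefficient is unchanged when $\Phi^*g$ is put in normal form.
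\end{proof}

\begin{prop}\label{obstruction}
If $E=O(\r^{2n+4})$, then
\[
\calC(g)=2(n+1)\Bigl(D^*\mu-\frac{(n+2)(n+3)}4\,\calO\Bigr).
\]
\end{prop}
\begin{proof}
For $g=\gK$ this is \eqref{E-Kahler}. In general, put $\psi=g-\gK$. Terms of $E$ that are nonlinear in $\psi$ are $O(\r^{4n+4})$ and can be ignored. By Lemma \ref{step}, the coefficient of $\r^{2n+3}$ in $\psi$ is determined by $\mu$, and that of $\r^{2n+4}$ does not affect $\calC$. Hence $\calC(g)-\calC(\gK)=\Lambda\mu$ for a natural real-linear differential operator $\Lambda$. It is CR invariant by Lemma \ref{covariance}.

Give weight $1$ to $\nabla_\a,\nabla_{\ol\a}$, and weight $2$ to $\nabla_0$, the curvature and the torsion. Constant rescalings of $\th$ show that $\Lambda$ has weight $2$. By $U(n)$-invariance, $\Lambda\mu$ is then a combination of $D^*\mu$, $A^{\a\b}\mu_{\a\b}$ and their conjugates, with constant coefficients. By \eqref{A-change}, the torsion at a point can be changed arbitrarily. Since $\Lambda$ and $D^*$ are invariant, only $D^*\mu$ and its conjugate can occur.

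It remains to compute $\Lambda\mu$ on $M_0$ when $\mu$ depends only on $z\in\mathbb C^n$. The coefficient of $\r^{2n+3}$ in $\psi$ has weight $1$ in $\mu$, so by $U(n)$-invariance it has only components $\psi_{0\a}$, $\psi_{0\ol\a}$. Writing $\r^2=e^{-t}$, we may therefore take
\begin{gather*}
g=\check g+\ell^2\vartheta^2,\qquad \ell=e^t,\qquad \vartheta=\th+2\r^{2n+4}\re(\nu_\a dz^\a),\\
\check g=dt^2+2e^t\bigl(|dz|^2+\r^{2n+2}\re(\mu_{\a\b}dz^\a dz^\b)\bigr),
\end{gather*}
where $\nu_\a$ also depends only on $z$. Let $\Psi=d\vartheta$, let $e=\ell^{-1}T$, and let $i,j,l$ be horizontal indices, raised with $\check g$. The Kaluza--Klein formulas read
\begin{gather*}
\Ric(e,e)=-\ell^{-1}\check\nabla^i\check\nabla_i\ell+\tfrac14\ell^2\Psi_{ij}\Psi^{ij},\qquad
\Ric(e,\cdot)_i=\tfrac12\ell^{-2}\check\nabla^j(\ell^3\Psi_{ij}),\\
\Ric_{ij}=\Ric(\check g)_{ij}-\ell^{-1}\check\nabla_i\check\nabla_j\ell-\tfrac12\ell^2\Psi_{il}\Psi_j{}^l.
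\end{gather*}
We keep the terms linear in $(\mu,\nu)$. The Codazzi equation gives $\Ric(\check g)(\pa_t,\pa_{z_\a})=-\frac{n+1}2\r^{2n+2}\nabla^\b\mu_{\a\b}$. Using $\bZ_\infty=-2\pa_t$, we obtain
\begin{align*}
E_{\infty\infty}&=0,& E_{\infty\a}&=\r^{2n+3}\bigl((n+1)\nabla^\b\mu_{\a\b}-i(n+2)\nu_\a\bigr),\\
E_{00}&=-2\r^{2n+4}\im\nabla^\a\nu_\a,& E_{\infty0}&=2(n+2)\r^{2n+4}\re\nabla^\a\nu_\a.
\end{align*}
The equation $E_{\infty\a}=O(\r^{2n+4})$ determines $\nu_\a$, and then
\[
\Lambda\mu=2i(n+2)\nabla^\a\nu_\a=2(n+1)D^*\mu.\qedhere
\]
\end{proof}

\section{Construction of the metric}

\subsection{The obstruction density as a double divergence}

\begin{prop}\label{divergence}
In every dimension there is a natural symmetric tensor $\sigma_{\a\b}$ such that $\calO=D^*\sigma$.
\end{prop}
\begin{proof}
We follow the proof that the Futaki invariant is independent of the volume form \cite{Fu,FM}. Here one of the volume forms has a pole, and the vector field is not holomorphic.

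Let $f\in C_c^\infty(M,\mathbb C)$, and let $V$ be the $(1,0)$-part of $\wt X_f$ on the collar. By \eqref{dx}, $Vx=-\frac i2f+O(x)$. For a $(0,1)$-vector field $Y$ we have $(\ol\pa V)(Y)=[Y,\wt X_f]^{1,0}$. So \eqref{contact} gives
\begin{equation}\label{dbarV}
(\ol\pa V)(\ol\xi)=0,\qquad
(\ol\pa V)(\wt Z_{\ol\b})=\Bigl(\exp(ix\ad T)\bigl(i(\ol Df)_{\ol\b}{}^\a Z_\a\bigr)\Bigr)^{1,0}.
\end{equation}

Put $\phi=\chi-(n+2)\log x$. For $0\le s\le1$, define $\Omega_s$, $\varpi_s$ and $u_s$ by
\[
\Omega_s=e^{s\phi}\Omega_0,\qquad \varpi_s=i\pa\ol\pa\log\Omega_s,\qquad d(V\lrcorner\,\Omega_s)=u_s\Omega_s.
\]
Thus $\Omega_1=\Omega$, $\varpi_s=\varpi_0-is\,d\pa\phi$ and $u_s=u_0+sV\phi$. If $e^{q}$ is the coefficient of $\Omega_s$ in holomorphic coordinates, then $u_s=\pa_aV^a+V^a\pa_aq$. Hence
\begin{equation}\label{du}
\ol\pa u_s=-iV\lrcorner\,\varpi_s+\b_s,\qquad \b_s:=e^{-q}\pa_a\bigl(e^{q}\pa_{\ol b}V^a\bigr)dz^{\ol b}.
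\end{equation}
The form $\b_s$ is the $\Omega_s$-divergence of $\ol\pa V$, an operation independent of the coordinates. It is affine in $s$ and is a Laurent series in $x$. By \eqref{dbarV}, each of its coefficients is a natural complex-linear differential operator applied to $\ol Df$.

Since $\varpi_s$ is closed,
\[
\frac d{ds}(u_s\varpi_s^{n+1})=(V\phi)\varpi_s^{n+1}
+(n+1)i\bigl(\ol\pa u_s\wedge\pa\phi\wedge\varpi_s^n-d(u_s\pa\phi\wedge\varpi_s^n)\bigr).
\]
Contracting $\pa\phi\wedge\varpi_s^{n+1}=0$ with $V$ gives $(n+1)(V\lrcorner\,\varpi_s)\wedge\pa\phi\wedge\varpi_s^n=-(V\phi)\varpi_s^{n+1}$. Substituting \eqref{du}, we therefore get
\begin{equation}\label{futaki}
\frac d{ds}(u_s\varpi_s^{n+1})=(n+1)i\bigl(\b_s\wedge\pa\phi\wedge\varpi_s^n-d(u_s\pa\phi\wedge\varpi_s^n)\bigr).
\end{equation}

Only derivatives of $\phi$ occur in \eqref{futaki}. So all its terms are Laurent series in $x$, with finite order poles and compactly supported coefficients. For such a top degree form $\eta=\sum_j\eta_jx^j\Omega_0$, put $\Res\eta=\int_M\eta_{-1}$. This vanishes on forms without a pole. It also vanishes on differentials of compactly supported Laurent forms, by Stokes' theorem and because $\pa_x$ never produces $x^{-1}$. In particular, $\Res(u_0\varpi_0^{n+1})=0$ and $\Res(u_1\Omega)=0$.

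We have $\varpi_1^{n+1}=Ce^F\Omega$ with a constant $C>0$. Moreover,
\[
u_1=\tfrac i2(n+2)fx^{-1}+O(1),\qquad (e^F-1)\Omega=(\calO+O(x))\Omega_0.
\]
Integrating \eqref{futaki} in $s$ and taking residues now yields
\[
\tfrac i2(n+2)C\int_Mf\calO=(n+1)i\int_0^1\Res(\b_s\wedge\pa\phi\wedge\varpi_s^n)\,ds.
\]
The right-hand side involves finitely many coefficients of $\b_s$. It is thus the integral over $M$ of a natural linear differential operator applied to $\ol Df$. Integrating by parts, we obtain a natural symmetric tensor $\sigma$, independent of $f$, with
\[
\int_Mf\calO=\int_M\sigma_{\a\b}(\ol Df)^{\a\b}=\int_MfD^*\sigma.
\]
Since $f$ is arbitrary, $\calO=D^*\sigma$.
\end{proof}

\subsection{Formal solutions to the Einstein equation}
\begin{proof}[Proof of Theorem \ref{main-thm}]
It suffices to consider metrics in normal form. If $E=O(\r^\infty)$, then $\calC(g)=0$, which is \eqref{constraint} by Proposition \ref{obstruction}. Two solutions with the same $(\mu,\kappa)$ agree to every order by Lemma \ref{step}(a) and (c).

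Conversely, let $(\mu,\kappa)$ be given with \eqref{constraint}. As in \S3.2, take $g$ with $E=O(\r^{2n+4})$ and $\mu(g)=\mu$. Then $\calC(g)=0$. By Lemma \ref{step}(c), we can achieve $E=O(\r^{2n+5})$ with the prescribed $\kappa$. Lemma \ref{step}(b) applies at all higher orders, and Borel's lemma gives the metric. This proves (i).

The recursion expresses each Taylor coefficient as a natural differential polynomial in $\mu$, $\ol\mu$ and $\kappa$. So (ii) follows from Proposition \ref{divergence}, with $\mu^\th=\frac14(n+2)(n+3)\sigma$.
\end{proof}

\subsection{Dependence on the contact form}
Let $\mu\in\calE_{(\a\b)}(-n,-n)$ be a natural CR invariant tensor. It vanishes on $M_0$ by symmetry. For a real function $f$, consider the hypersurfaces $M_\epsilon=\{r+\epsilon f=0\}$ and set
\[
Lf=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\mu(M_\epsilon).
\]
As $\mu(M_0)=0$, this is independent of the contact forms and of the identifications $M_\epsilon\cong M_0$ used to compute it. It is a linear differential operator in $f|_{M_0}$, which we extend complex linearly. The group $SU(n+1,1)$ preserves $\br$ and acts by local biholomorphisms. Hence $L\colon\calE(1,1)\to\calE_{(\a\b)}(-n,-n)$ commutes with the action of its complexified Lie algebra.

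By translation invariance, $L$ is a polynomial in $Z_\a$, $Z_{\ol\a}$ and $S$. Invariance under $U(n)$ and dilations then gives
\begin{equation}\label{L}
(Lf)_{\a\b}=Z_\a Z_\b\,p(N,S)f
\end{equation}
with $p$ a homogeneous polynomial of degree $n+1$. By \eqref{DD}, $D^*L=N(N-S)p(N,S)$.

\begin{lem}\label{root}
If $n\ge2$, then $p(1,1)=0$.
\end{lem}
\begin{proof}
The vector field $Y=\zeta_2\pa_{\zeta_0}+\ol\zeta_{n+1}\pa_{\ol\zeta_2}$ annihilates $\br$ and belongs to the complexification of $\mathfrak{su}(n+1,1)$. So it preserves $\ker L$. The density $f_0=z_1^2\ol z_2^{\,n+1}\in\calE(1,1)$ is annihilated by $N$ and $S$, hence by $L$. Therefore $L$ annihilates, for small $s$,
\[
f_s=\exp(sY)f_0=\varphi\cdot(\ol z_2+s\ol\tau)^{n+1},\qquad \varphi=\frac{z_1^2}{1+sz_2}.
\]
Now $Z_\a(\ol z_2+s\ol\tau)=0$ and $Z_{\ol\a}(\ol z_2+s\ol\tau)=\d_{\a2}+sz_\a$. Also $\sum_\a(\d_{\a2}+sz_\a)\pa_{z_\a}\varphi=s\varphi$. These give $Nf_s=Sf_s$. Since $N$ and $S$ commute,
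\[
0=(Lf_s)_{11}=p(1,1)Z_1Z_1S^{n+1}f_s=p(1,1)\,\frac{2(n+1)!\,s^{n+1}}{1+sz_2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
(ii) Suppose that such a construction $g$ exists. By Lemma \ref{covariance} and Proposition \ref{obstruction}, $\mu(g)$ is a natural CR invariant solution of \eqref{constraint}. We linearize this equation at $M_0$.

For $M_\epsilon$, the form $\Omega$ is a constant times $r_\epsilon^{-n-2}$ times the Euclidean volume form, where $r_\epsilon$ is Fefferman's defining function and $r_0=r$. In these terms, $e^F=|\det(\pa_\zeta\ol\pa_\zeta(|\zeta_0|^2r_\epsilon))|$. Denoting $\epsilon$-derivatives at $0$ by dots, we get $\dot r|_{M_0}=f$ and
\[
-\wt\Delta(|\zeta_0|^2\dot r)=\dot F=\dot\calO x^{n+2}+O(x^{n+3}).
\]
By Lemma \ref{flat}, $\dot\calO$ is a nonzero multiple of $\calP_{1,1}f$, as in \cite[Appendix]{HMM}. Thus
\[
N(N-S)p(N,S)=c\prod_{j=-1}^{n+1}(N+jS),\qquad c\ne0.
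\]
Since $N$ and $S$ are algebraically independent, $p(1,1)=c\,(n+2)!\ne0$. This contradicts Lemma \ref{root}.

(i) The $g^\lambda$ are CR invariant constructions by \cite{Mar1}. Let $g$ be any CR invariant construction with $E=O(\r^\infty)$. Then $\mu=\mu(g)-\mu(g^0)$ is natural and CR invariant, and $D^*\mu=0$. Its linearization \eqref{L} satisfies $N(N-S)p=0$, so $L=0$.

By the Chern--Moser normal form \cite{CM}, a CR three-manifold is formally equivalent at any point to $\{r+f=0\}$, where $f=f_6+\cdots$ has weighted degree at least $6$ ($z$ has degree $1$ and $\tau$ degree $2$). A dilation replaces $f$ by $\epsilon^4f_6+O(\epsilon^5)$ and multiplies $\mu_{11}(0)$ by $\epsilon^4$. Letting $\epsilon\to0$ gives $\mu(0)=(Lf_6)(0)=0$. Hence $\mu(g)=\mu(g^0)$.

Lemma \ref{step}(a) now gives $g=g^0+O(\r^6)$, so $W^-=O(\r^6)$ for $g$. The real function $(\r^{-6}W^-_{\infty0\infty0})|_M$ is natural, and by \eqref{frames} it is a CR invariant of weight $(-3,-3)$. Every such invariant is a constant multiple of the obstruction density \cite{G2}. By the uniqueness in Theorem \ref{marugame}, $g=g^\lambda$ for some $\lambda$.
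\end{proof}

\section{CR GJMS operators}

\subsection{The critical operator on a vector bundle}
Let $\calV\to M$ be a complex vector bundle with a nondegenerate hermitian form $H$ and a compatible connection $\nabla$ whose curvature vanishes on $T^{0,1}M\times T^{0,1}M$. Pull $\calV$ back to the collar. Define $\ol\pa$ along $\ol\xi$ and $\wt Z_{\ol\a}$ by the operators
\[
\pa_x-i\nabla_T\qquad\text{and}\qquad e^{ix\nabla_T}\nabla_{Z_{\ol\a}}e^{-ix\nabla_T}.
\]
They satisfy the same bracket relations as the vector fields, so $\calV$ becomes a formal holomorphic bundle. Its holomorphic frames at a point of $M$ are the unique extensions of the formal CR frames. In particular, the extension does not depend on $\th$.

Extend $H$ as a sesquilinear form, and let $g_{a\ol b}$ be the K\"ahler metric of \S2.3. In a holomorphic frame, put
\[
\Gamma_a=H^{-1}\pa_aH,\qquad \mathcal K=g^{a\ol b}\pa_{\ol b}\Gamma_a,\qquad
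\Box u=g^{a\ol b}(\pa_a+\Gamma_a)\pa_{\ol b}u.
\]
The endomorphism $\mathcal K$ and the Dolbeault Laplacian $\Box$ are independent of the frame.

\begin{prop}\label{twisted}
The form $H$ has an extension with $\mathcal K=O(x^{n+1})$. For such an extension, each $v\in\Gamma(\calV)$ extends to a section $u$ with $\Box u=O(x^{n+1})$. The formula $P^\calV v:=(x^{-n-1}\Box u)|_M$ defines a differential operator
\[
P^\calV\colon\Gamma(\calV)\longrightarrow\Gamma\bigl(\calV\otimes\calE(-n-1,-n-1)\bigr)
\]
which is independent of both extensions and of $\th$. It is given by a universal polynomial in the connection of $\calV$, the Tanaka--Webster connection, and their curvatures and torsion.
\end{prop}
\begin{proof}
By \eqref{inverse}, $\mathcal K=O(x)$ for any extension. Replacing $H$ by $H(1+x^jB)$, $j\ge1$, changes $\Gamma_a$ by
\begin{equation}\label{dGamma}
jx^{j-1}x_aB+O(x^j).
\end{equation}
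So it changes $\mathcal K$ by $\frac12j(j-n-1)x^jB+O(x^{j+1})$. Thus $\mathcal K=O(x^{n+1})$ can be achieved, and this condition determines $H$ modulo $O(x^{n+1})$. Similarly,
\[
\Box(x^jv)=\tfrac12j(j-n-1)x^jv+O(x^{j+1})\qquad(j\ge0).
\]
Hence $u$ exists and is unique modulo $O(x^{n+1})$, and its ambiguity does not affect $\Box u$ modulo $O(x^{n+2})$.

The ambiguity in $H$ changes $\Gamma_a$ by \eqref{dGamma} with $j=n+1$. The operator $\Box$ contains no derivative of $\Gamma_a$, so $\Box u$ changes by
\[
g^{a\ol b}\bigl((n+1)x^nx_aB+O(x^{n+1})\bigr)\pa_{\ol b}u=O(x^{n+2}).
\]
Here we used $g^{a\ol b}x_a=O(x^2)$ and $g^{a\ol b}=O(x)$.

Finally, by \eqref{Omega-change}, a change of $\th$ alters $g_{a\ol b}$ by $O(x^n)x_ax_{\ol b}+O(x^{n+1})$. By \eqref{inverse}, it alters $g^{a\ol b}$, and hence $\mathcal K$ and $\Box u$, by $O(x^{n+3})$. The invariance now follows from $\wh x=e^\U x+O(x^2)$. The two recursions above give the universal formula.
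\end{proof}

\subsection{Translation to higher orders}
We recall the tractor calculus of \cite[\S3]{GG}. The tractor bundle $\mathcal T$ has rank $n+2$, and a contact form splits it as $\calE(1,0)\oplus\calE_\a(1,0)\oplus\calE(0,-1)$. It carries an invariant hermitian form, which pairs the first slot with the last. It also carries an invariant compatible connection whose curvature satisfies $\Omega_{\a\b}=\Omega_{\ol\a\ol\b}=0$. There are natural CR invariant operators $D_A$ and $D_{\ol A}$ on weighted tractors. They add a factor $\mathcal T$ or $\ol{\mathcal T}$ and lower the weight by $(1,0)$ or $(0,1)$, respectively.

On $M_0$, the formulas of \cite[\S3]{GG} show that the sections $(l,Z_\a l,-\pa_\tau l)$, for $l=1,z_1,\dots,z_n,\tau$, form a parallel frame of $\mathcal T$. They also give, for $f\in\calE(w,w')$,
\[
D_Af=\bigl(w(n+w+w')f,\ (n+w+w')Z_\a f,\ -(N-wS)f\bigr).
\]
Comparing with \eqref{flat-Delta}, we find that in the parallel frame
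\begin{equation}\label{flat-D}
D_Af=(n+w+w')\,\pa_{\zeta_A}\wt f\,\big|_{M_0}\qquad\text{whenever }\wt\Delta\wt f=O(\br).
\end{equation}
The conjugate formula holds for $D_{\ol A}$.

\begin{proof}[Proof of Theorem \ref{GJMS}]
The weights outside $\mathbb N\times\mathbb N$ are covered by \cite[Theorem 1.2]{GG}. Let $w,w'\in\mathbb N$. Proposition \ref{twisted} applies to $\calV=\mathcal T^{\otimes w}\otimes\ol{\mathcal T}{}^{\otimes w'}$. Put
\[
\mathbb D=D_{A_1}\cdots D_{A_w}D_{\ol B_1}\cdots D_{\ol B_{w'}}\colon\calE(w,w')\longrightarrow\Gamma(\calV).
\]
Define its formal adjoint by $\int_M(\mathbb D^*v)\ol\varphi=\int_MH(v,\mathbb D\varphi)$ for all compactly supported $\varphi\in\calE(w,w')$. Densities of weight $(-n-1,-n-1)$ integrate invariantly, so $\mathbb D^*$ is an invariant operator from $\calV\otimes\calE(-n-1,-n-1)$ to $\calE(w-k,w'-k)$. Therefore
\[
\mathbb D^*P^\calV\mathbb D\colon\calE(w,w')\longrightarrow\calE(w-k,w'-k)
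\]
is natural and CR invariant.

We compute this operator on $M_0$; below, the $c_j$ are nonzero constants. Take $\wt f$ as in Lemma \ref{flat}. Since $k-1=w+w'+n$, the derivatives of $\wt f$ of order at most $w+w'$ are harmonic modulo $O(\br^n)$. So \eqref{flat-D} can be iterated, and
\[
\mathbb Df=c_1U|_{M_0},\qquad U=\pa_\zeta^{\,w}\pa_{\ol\zeta}^{\,w'}\wt f,\qquad c_1=(k-1)!/n!.
\]
The parallel frame is a CR frame in which $H$ is constant, so we may take $\Gamma_a=0$. Then $\Box=x\wt\Delta$ on functions homogeneous of degree $(0,0)$, such as the components of $U$. Differentiating the formula of Lemma \ref{flat} gives $\Box U=O(x^{n+1})$ and
\[
P^\calV\mathbb Df=c_2\,(\pa\br)^{\otimes w}\otimes(\ol\pa\br)^{\otimes w'}\,\calP_{w,w'}f.
\]
In the splitting, the tractor $\pa\br$ is $(0,0,-1)$. Pairing with it picks out the first slot, up to sign. By Euler's identity, the component of $\mathbb D\varphi$ lying in the first slot of every factor is $c_1w!\,w'!\,\varphi$. It follows that
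\[
\mathbb D^*P^\calV\mathbb D=c_3\,\calP_{w,w'}\qquad\text{on }M_0.
\]

On a general $M$, the universal formula for this operator has weight $2k$, where $\nabla_\a,\nabla_{\ol\a}$ count $1$ and $\nabla_0$, the curvature and the torsion count $2$. Terms containing curvature or torsion thus have order at most $2k-2$, and the principal part is the same as on $M_0$. Since $\Delta_b=-2N-nS$, the operator $P_{w,w'}=(-2)^kc_3^{-1}\mathbb D^*P^\calV\mathbb D$ has principal part $\Delta_b^k$.
\end{proof}

\section{Convergence of the formal solutions}

We follow \cite[\S6]{Mar1}, and use the theorem of Baouendi--Goulaouic in the form given there.

\begin{thm}[{\cite[Theorem 3.1]{BG}, \cite[Theorem 6.1]{Mar1}}]\label{BGthm}
Let $Q(j)=j^2+A_1j+A_0$, where $A_0,A_1$ are constant square matrices, and suppose $\det Q(j)\ne0$ for all $j\in\mathbb N$. If $\mathcal F$ is holomorphic near the origin, then
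\[
Q(\r\pa_\r)v=\mathcal F\bigl(y,\r,\{(\r\pa_\r)^l\pa_y^\gamma(\r v)\}_{l+|\gamma|\le2,\ l<2}\bigr)
\]
has a unique holomorphic solution $v(y,\r)$ near $(0,0)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{convergence}]
Take analytic coordinates $y$ on $M$ and an analytic unitary frame, and let $i,j$ denote indices other than $\infty$. With $\r^2=e^{-t}$, a normal form metric is $dt^2+\gamma_t$. The tangential part of its Ricci tensor is
\[
\Ric(\gamma_t)-\tfrac12\gamma_t''+\tfrac12\gamma_t'\gamma_t^{-1}\gamma_t'-\tfrac14\operatorname{tr}(\gamma_t^{-1}\gamma_t')\gamma_t'.
\]
In the frame $\{\bZ_i\}$ this gives, with $G_{ij}$ analytic,
\[
-8E_{ij}=(\r\pa_\r)^2g_{ij}+G_{ij}\bigl(y,\r,g,\r\pa_\r g,\r\pa_yg,\r^2\pa_y^2g\bigr).
\]

Let $m=4n+5$, and let $g^\circ$ be the Taylor polynomial of degree $m-1$ of the formal solution. Its coefficients are analytic by \S4.2, and it satisfies $E=O(\r^m)$. Substitute $g_{ij}=g^\circ_{ij}+\r^mv_{ij}$ into $-8\r^{-m}E_{ij}=0$ and expand $G_{ij}$ about $g^\circ$. The term without $v$ is analytic. The linear terms with no factor $\r$ are $I(\r\pa_\r+m)v$, where $I(l)$ is the matrix of $\psi\mapsto-8\d E_{ij}$ at order $l$ in Lemma \ref{variation}. In all other terms, each occurrence of $v$ can be given a factor $\r$, because $m\ge2$. So the equation has the form in Theorem \ref{BGthm}, with $Q(j)=I(j+m)$.

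By Lemma \ref{variation}, $\det I(l)$ is the product of
\[
l(l+2)(l-2n-4)(l-4n-4)
\]
with powers of $(l+1)(l-2n-3)$, $l^2-(2n+2)l-8$ and $l(l-2n-2)$. It has no zero with $l\ge m$. Hence there is a holomorphic solution $v$. The equation determines the Taylor coefficients of $v$ recursively, so they are those of the formal solution, which therefore converges. Every component of $E$ is then analytic and $O(\r^\infty)$, hence zero. The local sums agree on overlaps and define the required metric near $M$.
\end{proof}

\end{document}
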